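\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{cor}{Corollary}[subsection]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]

\newcommand{\g}{\mathfrak{g}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ZP}{\mathbb{Z}\Pi}
\newcommand{\iv}[2]{\llbracket #1,#2\rrbracket}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fract}{Fract}
\newcommand{\HSpec}{H\mbox{-}\mathrm{Spec}}

\title{A Short Proof that the Admissible Diagrams in $U_q^w(\g)$\\
are the Positive Diagrams.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a complex simple Lie algebra with Weyl group $W$, fix a reduced
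expression of some $w\in W$, and let $U^+[w]=U_q^w(\g)$ be the associated
quantum nilpotent algebra, where $q$ is not a root of unity.

We give a short proof (theorem \ref{main}) of the theorem of A.~M\'eriaux and
G.~Cauchon: the admissible diagrams, which label the torus invariant prime
ideals of $U^+[w]$, are exactly the positive diagrams. The proof rests on two
observations.
\begin{enumerate}
\item The element of $W$ given by an admissible diagram depends only on the
corresponding prime ideal, and not on the reduced expression.
\item Adding or removing the first index of the expression preserves
admissibility.
\end{enumerate}
It uses no representation theory, no case analysis and no previous count of the
invariant prime ideals.
\end{abstract}

\tableofcontents

\section{Introduction.}

Let $w=s_{\alpha_1}\cdots s_{\alpha_t}$ be a reduced expression in the Weyl
group $W$ of a complex simple Lie algebra $\g$. A \emph{diagram} is a subset
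$\Delta$ of $\iv{1}{t}$, and $w^\Delta\in W$ is the product of the letters that
it selects. The deleting derivations algorithm of G.~Cauchon \cite{C} labels the
torus invariant prime ideals $\cP_\Delta$ of the algebra $U^+[w]$ by certain
diagrams $\Delta$, which are called \emph{admissible}. The positive
subexpressions of R.~Marsh and K.~Rietsch \cite{MR} give a second family, the
\emph{positive} diagrams. A.~M\'eriaux and G.~Cauchon proved
\cite[theorem 5.3.1]{MC} that \emph{the two families are equal}.

We know of two earlier proofs. In \cite{MC}, a long study of commutation
relations in the prime quotients shows that positive diagrams are admissible.
The converse is deduced from the fact that $U^+[w_0]$ has $|W|$ invariant primes,
where $w_0$ is the longest element. That fact is taken from the type by type
computation of \cite{M}. J.~Geiger and M.~Yakimov \cite{GY} later gave a uniform
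proof, by finding the diagrams of certain ideals built from Demazure modules.
They start from the theorem that these are all the invariant primes
\cite{Y1,Y2}, which depends on work of A.~Joseph and M.~Gorelik on quantum
function algebras.

The proof below uses only the results needed to set up the problem: the basic
structure of $U^+[w]$ (section \ref{sec:alg}) and the general properties of
Cauchon's algorithm (section \ref{sec:dda}). It has three steps.
\begin{enumerate}
\item The element $w^\Delta$ can be recovered from the torus action on
$\Fract(U^+[w]/\cP_\Delta)$. So the map $\cP_\Delta\mapsto w^\Delta$ is the same
for all reduced expressions of $w$ (proposition \ref{intrinsic}).
\item Admissibility passes to intervals of the expression, and it is not
affected by adding or removing the index $1$ (proposition \ref{closure}).
\item Every simple reflection begins some reduced expression of $w_0$. By 1 and
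2, when $w=w_0$ all the fibres of $\cP_\Delta\mapsto w^\Delta$ therefore have the
same size. The fibre over $w_0$ is a single point, so this map is a bijection
onto $W$ (proposition \ref{longest}).
\end{enumerate}
Both inclusions of the theorem follow from this bijection and the exchange
property in $W$.

Several ingredients have antecedents. The reduction to $w_0$ and the lifting
criterion used in section \ref{sec:test} come from
\cite[propositions 5.1.1 and 4.1.1]{MC}. The invariant in step 1 is modelled on
the commutation rule of the normal quantum minors in \cite[theorem 3.1]{Y2}. The
linear system that we solve to compute it is essentially the one solved by
J.~Bell, K.~Casteels and S.~Launois \cite[section 3]{BCL}, following
C.~De~Concini and C.~Procesi \cite{DP}, and a similar recursion by reflections
occurs in \cite[lemma 4.4.7]{MC}. Step 2 is a form of the fact, due to
K.~Goodearl and E.~Letzter \cite{GL}, that at most two invariant primes of such an
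Ore extension have a given contraction. T.~Lenagan and M.~Yakimov
\cite[section 3]{LY} relate these contractions to diagrams, and C.~Nowlin
\cite{N} compares them with multiplication by a simple reflection. We prove all
that we need of these facts. What appears to be new is the use of step 1 before
any classification is known, and the argument of step 3.

\section{Background on Weyl groups and quantum algebras.}

Our hypotheses are those of \cite{MC}, and our conventions are those of
\cite{J}.
\begin{itemize}
\item $\Pi$ is a set of simple roots of $\g$, and $l$ is the length function of
$W$. The invariant scalar product satisfies $(\beta,\beta)=2$ for short roots,
and $\beta^\vee=2\beta/(\beta,\beta)$.
\item The ground field $k$ has characteristic different from $2$, and also from
$3$ in type $G_2$. The parameter $q\in k^*$ is not a root of unity.
\item The algebra $U_q(\g)$ is graded by $\ZP$. For $\rho\in\ZP$, the
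automorphism $h_\rho$ multiplies the elements of degree $\gamma$ by
$q^{-(\rho,\gamma)}$. These automorphisms form the group $H$.
\item In any algebra on which the $h_\rho$ act, we say that $y$ \emph{has degree}
$\gamma$ if $h_\rho(y)=q^{-(\rho,\gamma)}y$ for all $\rho$.
\end{itemize}

\subsection{The algebras $U^+[w]$.}\label{sec:alg}

Let $\bw=(\alpha_1,\dots,\alpha_t)$ be a reduced word for $w$, that is, a
sequence of simple roots with $w=s_{\alpha_1}\cdots s_{\alpha_t}$ and $t=l(w)$.
The case $t=0$ is trivial, so we assume $t\ge1$. Since $l(w^{-1}w_0)=l(w_0)-t$,
the word $\bw$ can be completed on the right to a reduced word for $w_0$. Let
$T_\alpha$ be Lusztig's braid automorphisms, and put
\[
s_i=s_{\alpha_i},\qquad \beta_i=s_1\cdots s_{i-1}(\alpha_i),\qquad
X_i=T_{\alpha_1}\cdots T_{\alpha_{i-1}}(E_{\alpha_i}),\qquad
\lambda_{j,i}=q^{-(\beta_i,\beta_j)}.
\]
Let $R=U^+[w]$ be the subalgebra of $U_q(\g)$ generated by $X_1,\dots,X_t$. We
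use the following standard facts (\cite[chapter 8]{J} and \cite{LS}).
\begin{itemize}
\item The subalgebra $R$ depends only on $w$. The element $X_i$ has degree
$\beta_i$, and the ordered monomials $X_1^{a_1}\cdots X_t^{a_t}$ form a basis of
$R$.
\item $R$ is presented by the Levendorskii--Soibelman relations
\begin{equation}\label{LS}
X_jX_i-\lambda_{j,i}X_iX_j=P_{j,i}(X_{i+1},\dots,X_{j-1})\qquad(i<j),
\end{equation}
where $P_{j,i}$ is a linear combination of ordered monomials of degree
$\beta_i+\beta_j$. In particular $P_{j,i}$ has no constant term, and
$P_{i+1,i}=0$.
\end{itemize}

For a nonempty interval $I=\iv{a}{b}\subseteq\iv{1}{t}$, the word
$\bw_I=(\alpha_a,\dots,\alpha_b)$ is reduced. We continue to index its letters by
$I$. The isometry $s_1\cdots s_{a-1}$ sends its roots to $\beta_a,\dots,\beta_b$,
and the automorphism $T_{\alpha_1}\cdots T_{\alpha_{a-1}}$ sends its generators to
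$X_a,\dots,X_b$. Hence \emph{the scalars $\lambda_{j,i}$ and the polynomials
$P_{j,i}$ with $i,j\in I$ are the same for $\bw_I$ as for $\bw$.}

\subsection{Positive diagrams.}

For $\Delta\subseteq\iv{1}{t}$, let $w^\Delta$ be the product of the $s_i$ with
$i\in\Delta$, in increasing order of $i$.

\begin{defn}
The diagram $\Delta$ is \emph{positive} for $\bw$ if
\[
l\bigl(s_j\,w^{\Delta\cap\iv{j+1}{t}}\bigr)>l\bigl(w^{\Delta\cap\iv{j+1}{t}}\bigr)
\qquad\text{for all } j\in\iv{1}{t}.
\]
\end{defn}

Taking inverses, this says that $\Delta$ gives a positive subexpression of
$s_t\cdots s_1$ in the sense of \cite{MR}, which is the definition in \cite{MC}.

\begin{lem}\label{weyl}\leavevmode
\begin{enumerate}
\item If $\iv{1}{t}\setminus\Delta=\{l_1<\dots<l_e\}$, then
$w^\Delta w^{-1}=s_{\beta_{l_1}}\cdots s_{\beta_{l_e}}$.
\item A positive diagram $\Delta$ is determined by $w^\Delta$.
\item If $\Delta$ is not positive, there are $j<m$ with $m\in\Delta$ such that
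$s_jw^{\Lambda}=w^{\Lambda}s_m$, where $\Lambda=\Delta\cap\iv{j+1}{m-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Left multiplication by $s_{\beta_i}$ deletes the $i$-th letter from any product
which begins with $s_1\cdots s_i$. Starting from $w$, apply this for
$i=l_e,\dots,l_1$.

2. By positivity, $1\in\Delta$ if and only if $l(s_1w^\Delta)<l(w^\Delta)$. So
$w^\Delta$ determines $\Delta\cap\{1\}$, and hence $w^{\Delta\cap\iv{2}{t}}$.
Conclude by induction on $t$.

3. For some $j$, the root $(w^{\Delta\cap\iv{j+1}{t}})^{-1}(\alpha_j)$ is negative.
Take the least $m>j$ such that $(w^{\Delta\cap\iv{j+1}{m}})^{-1}(\alpha_j)$ is
negative. Then $m\in\Delta$, and $s_m$ changes the sign of the positive root
$(w^\Lambda)^{-1}(\alpha_j)$. This root is therefore $\alpha_m$, so
$(w^\Lambda)^{-1}s_jw^\Lambda=s_m$.
\end{proof}

\section{Background on Cauchon's algorithm.}\label{sec:dda}

The statements of this section are general results of \cite{C} on iterated Ore
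extensions. They apply to $R$ because of the relations (\ref{LS}) and the action
of $H$ (see \cite[section 6.1]{C}). They do not say which diagrams are admissible.

\subsection{The successive algebras $R^{(m)}$.}

We work in $\Fract(R)$ and start from $X_i^{(t+1)}=X_i$. For $m=t,\dots,2$, put
\[
Z_m=X_m^{(m+1)},\qquad q_m=\lambda_{m,m},\qquad
\delta_m(y)=Z_my-h_{\beta_m}(y)Z_m .
\]
Define $X_i^{(m)}=X_i^{(m+1)}$ for $i\ge m$, and
\begin{equation}\label{dda}
X_i^{(m)}=\sum_{d\ge0}\frac{\lambda_{m,i}^{-d}}{(1-q_m)(1-q_m^2)\cdots(1-q_m^d)}\,
\delta_m^d\bigl(X_i^{(m+1)}\bigr)Z_m^{-d}\qquad\text{for } i<m.
\end{equation}
The sum is finite. Put also $Z_1=X_1^{(2)}$, so that $X_i^{(m)}=Z_i$ whenever
$m\le i+1$. Let $R^{(m)}$ be the algebra generated by
$X_1^{(m)},\dots,X_t^{(m)}$. By \cite[sections 3 and 4.2]{C}:
\begin{itemize}
\item[(C1)] $X_i^{(m)}$ has degree $\beta_i$, and the ordered monomials in these
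generators form a basis of $R^{(m)}$. This algebra is presented by the relations
(\ref{LS}), with the right hand side replaced by $0$ when $j\ge m$. It is a
noetherian domain, and its prime ideals are completely prime.
\item[(C2)] The powers of $Z_m$ form an Ore set in $R^{(m+1)}$ and in $R^{(m)}$,
and $R^{(m+1)}[Z_m^{-1}]=R^{(m)}[Z_m^{-1}]$.
\end{itemize}
Thus $R^{(t+1)}=R$, while $R^{(2)}$ is a quantum affine space in
$Z_1,\dots,Z_t$. We write $\iota_m:R^{(m+1)}\to R^{(m)}$ for the \emph{linear}
bijection which sends each ordered monomial to the ordered monomial with the same
exponents.

\subsection{Prime ideals and admissible diagrams.}

For $2\le m\le t$, the injection $\phi_m:\Spec(R^{(m+1)})\to\Spec(R^{(m)})$ of
\cite[section 4.3]{C} is defined as follows.
\begin{itemize}
\item[(C3)] If $Z_m\notin\cP$, then $\phi_m(\cP)=R^{(m)}\cap\cP[Z_m^{-1}]$. This is
a bijection between the primes of the two algebras which do not contain $Z_m$.
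\item[(C4)] If $Z_m\in\cP$, then $\phi_m(\cP)$ is the kernel of the homomorphism
$R^{(m)}\to R^{(m+1)}/\cP$ which sends $X_i^{(m)}$ to the class of $X_i^{(m+1)}$.
In other words, $\phi_m(\cP)=\iota_m(\cP)$.
\end{itemize}
Put $\phi=\phi_2\circ\dots\circ\phi_t:\Spec(R)\to\Spec(R^{(2)})$.

\begin{defn}
The diagram $\Delta$ is \emph{admissible} for $\bw$ if
$\Delta=\{i\mid Z_i\in\phi(\cP)\}$ for some $\cP\in\Spec(R)$.
\end{defn}

For any diagram $\Delta$, let $J_\Delta^{(2)}$ be the ideal of $R^{(2)}$ generated
by the $Z_i$ with $i\in\Delta$. It is completely prime, and it is spanned by the
ordered monomials which involve one of these $Z_i$. By \cite[section 5.5]{C}:
\begin{itemize}
\item[(C5)] $\Delta$ is admissible if and only if
$J_\Delta^{(2)}=\phi(\cP_\Delta)$ for some $\cP_\Delta\in\Spec(R)$. The map
$\Delta\mapsto\cP_\Delta$ is a bijection from the admissible diagrams onto the set
$\HSpec(R)$ of $H$-invariant prime ideals of $R$.
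\end{itemize}

\section{Two results on $H$-invariant prime ideals.}

\subsection{A local test for admissibility.}\label{sec:test}

Let $\Delta$ be any diagram. Starting from $J^{(2)}_\Delta$, we run (C3) and (C4)
backwards and define subsets $J_\Delta^{(m+1)}\subseteq R^{(m+1)}$, for
$2\le m\le t$, by
\begin{equation}\label{back}
J_\Delta^{(m+1)}=
\begin{cases}
\iota_m^{-1}\bigl(J_\Delta^{(m)}\bigr)&\text{if } m\in\Delta,\\[3pt]
\bigl\{y\in R^{(m+1)}\mid yZ_m^d\in J_\Delta^{(m)}\text{ for all large } d\bigr\}
&\text{if } m\notin\Delta.
\end{cases}
\end{equation}
We do not claim that they are ideals. For $1\le m\le t$ we have
\begin{equation}\label{tail}
y\in J_\Delta^{(m+1)}\iff y\in J_\Delta^{(2)}
\qquad\text{whenever } y\in k\langle Z_m,\dots,Z_t\rangle .
\end{equation}
This follows by induction on $m$. Indeed $\iota_m$ fixes such an element $y$, and
if $m\notin\Delta$, then $yZ_m^d\in J^{(2)}_\Delta$ is equivalent to
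$y\in J_\Delta^{(2)}$.

\begin{prop}\label{test}
For $i<m$, put $Y_{m,i}=P_{m,i}\bigl(X_{i+1}^{(m)},\dots,X_{m-1}^{(m)}\bigr)$. Then
$\Delta$ is admissible if and only if
\[
Y_{m,i}\in J_\Delta^{(m)}\qquad\text{for all } m\in\Delta\text{ and all } i<m .
\]
\end{prop}

\begin{proof}
Let $2\le m\le t$, and suppose that $\cQ=J_\Delta^{(m)}$ is a prime ideal. By
(\ref{tail}), $Z_m\in\cQ$ if and only if $m\in\Delta$. So (C3) and (C4) show that
the only possible preimage of $\cQ$ under $\phi_m$ is $J_\Delta^{(m+1)}$. If
$m\notin\Delta$, a preimage exists by (C3). If $m\in\Delta$, we claim that a
preimage exists exactly when $\cQ$ contains all the $Y_{m,i}$. The proposition
then follows from (C5), by induction on $m$.

If a preimage $\cP$ exists, it contains $Z_m$. Hence $\cQ=\iota_m(\cP)$ contains
\[
\iota_m\bigl(Z_mX_i^{(m+1)}-\lambda_{m,i}X_i^{(m+1)}Z_m\bigr)=Y_{m,i}.
\]
Conversely, if $\cQ$ contains the $Y_{m,i}$, then by (C1) the classes of the
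$X_i^{(m)}$ in $R^{(m)}/\cQ$ satisfy the defining relations of $R^{(m+1)}$. So
$y\mapsto\iota_m(y)+\cQ$ is a surjective algebra homomorphism. Its kernel is a
prime ideal containing $Z_m$, and $\phi_m$ sends this kernel to $\cQ$.
\end{proof}

For a nonempty interval $I=\iv{a}{b}$ and $a<m\le b+1$, let $R_I^{(m)}$ be the
subalgebra of $R^{(m)}$ generated by the $X_i^{(m)}$ with $i\in I$. By (C1) and the
end of section \ref{sec:alg}, $R_I^{(b+1)}$ is a copy of the algebra of the word
$\bw_I$, with matching generators. The right hand side of (\ref{dda}) is an
expression in $X_i^{(m+1)}$ and $Z_m^{\pm1}$ whose coefficients depend only on
$\lambda_{m,i}$ and $q_m$. Therefore the algorithm for $\bw_I$, applied to this
copy, produces the algebras $R_I^{(b+1)},\dots,R_I^{(a+1)}$ with their generators
$X_i^{(m)}$, $i\in I$. We use this identification from now on.

\begin{lem}\label{local}
For $a<m\le b+1$, the intersection $J_\Delta^{(m)}\cap R_I^{(m)}$ is the set
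$J^{(m)}_{\Delta\cap I}$ constructed from the word $\bw_I$ and its diagram
$\Delta\cap I$.
\end{lem}

\begin{proof}
We have $R_I^{(a+1)}=k\langle Z_a,\dots,Z_b\rangle$. By (\ref{tail}),
$J_\Delta^{(a+1)}$ meets this algebra in the ideal generated by the $Z_i$ with
$i\in\Delta\cap I$. This is the case $m=a+1$.

Let $a<m\le b$. The map $\iota_m$ restricts to the corresponding bijection
$R_I^{(m+1)}\to R_I^{(m)}$. Also, if $y\in R_I^{(m+1)}$, then $yZ_m^d\in R_I^{(m)}$
for all large $d$, by (C2) for $\bw_I$. So both rules in (\ref{back}) commute with
taking these intersections, and the statement passes from $m$ to $m+1$.
\end{proof}

\subsection{The ideal $\cP_\Delta$ determines $w^\Delta$.}

Let $\cP\in\HSpec(R)$. The $h_\rho$ act on the division ring $D=\Fract(R/\cP)$.
Define $\Gamma(\cP)$ to be the set of pairs $(\mu,\nu)\in\ZP\times\ZP$ for which
there is an element $c\in D^*$ such that
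\begin{equation}\label{normal}
c\text{ has degree }\mu-\nu,\qquad\text{and}\qquad
cyc^{-1}=h_{\mu+\nu}(y)\quad\text{for all } y\in D .
\end{equation}
No reduced word enters this definition.

\begin{prop}\label{intrinsic}
If $\Delta$ is admissible, then
$\Gamma(\cP_\Delta)=\{(\mu,\,w^\Delta w^{-1}\mu)\mid\mu\in\ZP\}$. Consequently the
map
\[
\pi:\HSpec(U^+[w])\to W,\qquad \cP_\Delta\mapsto w^\Delta ,
\]
is the same for all reduced words of $w$.
\end{prop}

\begin{proof}
In case (C3), the quotients $R^{(m+1)}/\cP$ and $R^{(m)}/\phi_m(\cP)$ have a common
localization. In case (C4) they are isomorphic. Both identifications respect
degrees. So, compatibly with the $h_\rho$, we may identify
$D=\Fract(R/\cP_\Delta)$ with $\Fract(B)$, where $B=R^{(2)}/J_\Delta^{(2)}$.

Write $\iv{1}{t}\setminus\Delta=\{l_1<\dots<l_e\}$, where $e=0$ is allowed. Let
$z_i$ be the class of $Z_{l_i}$, and let $\gamma_i=\beta_{l_i}$ be its degree. Then
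$B$ is the quantum affine space with relations
\[
z_jz_i=q^{-(\gamma_i,\gamma_j)}z_iz_j\qquad(i<j).
\]
It suffices to test the second condition of (\ref{normal}) on $y=z_1,\dots,z_e$.

We first reduce to the case where $c$ is a monomial. The nonzero scalar multiples
of Laurent monomials in the $z_i$ form a subgroup $M$ of $D^*$. The leading term
for the lexicographic order is a multiplicative map $B\setminus\{0\}\to M$. As
$D^*$ is the group of fractions of the Ore monoid $B\setminus\{0\}$, this map
extends to a group homomorphism $\mathrm{lt}:D^*\to M$. It fixes $M$ pointwise and
commutes with the $h_\rho$. So if $c$ satisfies the equations
\[
h_\rho(c)=q^{-(\rho,\mu-\nu)}c,\qquad cz_ic^{-1}=q^{-(\mu+\nu,\gamma_i)}z_i ,
\]
then so does $\mathrm{lt}(c)$.

Now let $c=z_1^{a_1}\cdots z_e^{a_e}$ with $a_i\in\mathbb{Z}$, and put
$\mu_i=\mu-\sum_{j>i}a_j\gamma_j$ for $0\le i\le e$. The first condition of
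(\ref{normal}) says that $\nu=\mu_0$. When it holds, $cz_ic^{-1}=q^{n_i}z_i$ with
\[
n_i=\Bigl(\gamma_i,\ \sum_{j<i}a_j\gamma_j-\sum_{j>i}a_j\gamma_j\Bigr)
=(\gamma_i,\mu_{i-1}+\mu_i)-(\gamma_i,\mu+\nu).
\]
As $q$ is not a root of unity, the second condition then says that
$(\gamma_i,\mu_{i-1}+\mu_i)=0$ for $1\le i\le e$. Since
$\mu_{i-1}=\mu_i-a_i\gamma_i$, this means
\[
a_i=(\gamma_i^\vee,\mu_i),\qquad\text{that is,}\qquad \mu_{i-1}=s_{\gamma_i}(\mu_i).
\]
Given $\mu_e=\mu$, these equations have exactly one solution $a_e,\dots,a_1$, and
it is integral. Hence $(\mu,\nu)\in\Gamma(\cP_\Delta)$ if and only if
$\nu=s_{\gamma_1}\cdots s_{\gamma_e}(\mu)$. This is $w^\Delta w^{-1}\mu$ by lemma
\ref{weyl}\,(1). The last assertion follows because $W$ acts faithfully on $\ZP$.
\end{proof}

\section{Equality of admissible and positive diagrams.}

\subsection{Some properties of admissible diagrams.}

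\begin{prop}\label{closure}\leavevmode
\begin{enumerate}
\item If $\Delta$ is admissible for $\bw$ and $I$ is a nonempty interval, then
$\Delta\cap I$ is admissible for $\bw_I$.
\item A diagram which is admissible for an initial segment $\bw_{\iv{1}{b}}$ is
admissible for $\bw$.
\item For $\Delta\subseteq\iv{2}{t}$, the diagram $\Delta$ is admissible if and
only if $\Delta\cup\{1\}$ is.
\item The full diagram $\iv{1}{t}$ is admissible.
\end{enumerate}
\end{prop}

\begin{proof}
We apply proposition \ref{test}. If $i<m$ both lie in $I$, then
$Y_{m,i}\in R_I^{(m)}$. By lemma \ref{local}, the condition
$Y_{m,i}\in J_\Delta^{(m)}$ is then the same for $(\bw,\Delta)$ as for
$(\bw_I,\Delta\cap I)$. This gives 1. It also gives 2, since for
$\Delta\subseteq I=\iv{1}{b}$ there are no other conditions.

For 3, note that $Y_{2,1}=0$, and that $Y_{m,i}\in R^{(m)}_{\iv{2}{t}}$ for all
$m\ge3$, even when $i=1$. By lemma \ref{local}, all the conditions depend only on
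$\Delta\cap\iv{2}{t}$.

For the full diagram, $J_\Delta^{(m)}$ is spanned by the nonconstant ordered
monomials. Since $P_{m,i}$ has no constant term, we obtain 4.
\end{proof}

\subsection{The case of the longest element.}

\begin{prop}\label{longest}
For every reduced word of $w=w_0$, the map $\Delta\mapsto w^\Delta$ is a bijection
from the admissible diagrams onto $W$.
\end{prop}

\begin{proof}
By (C5), we have to show that $\pi:\HSpec(U^+[w_0])\to W$ is bijective. By
proposition \ref{intrinsic}, we may compute $\pi$ with any reduced word of $w_0$.

Given $\alpha\in\Pi$, choose such a word beginning with $\alpha$. By proposition
\ref{closure}\,(3), adding or removing the index $1$ is an involution of its
admissible diagrams. This involution replaces $w^\Delta$ by $s_\alpha w^\Delta$.
Therefore
\[
|\pi^{-1}(u)|=|\pi^{-1}(s_\alpha u)|\qquad(u\in W,\ \alpha\in\Pi).
\]
As the $s_\alpha$ generate $W$, all the fibres of $\pi$ have the same size. Since
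$l(w^\Delta)\le|\Delta|$, only the full diagram has product $w_0$, and it is
admissible by proposition \ref{closure}\,(4). So every fibre has exactly one
element.
\end{proof}

\subsection{The case of an arbitrary element.}

\begin{thm}[M\'eriaux--Cauchon]\label{main}
For every $w\in W$ and every reduced word $\bw$ of $w$, a diagram is admissible
for $\bw$ if and only if it is positive for $\bw$.
\end{thm}

\begin{proof}
Suppose that $\Delta$ is admissible but not positive. Take $j$, $m$ and $\Lambda$
as in lemma \ref{weyl}\,(3). By proposition \ref{closure}\,(1) and (3),
\[
\Lambda\cup\{m\}\text{ is admissible for }\bw_{\iv{j}{m}},\qquad
\{j\}\cup\Lambda\text{ is admissible for }\bw_{\iv{j}{m-1}} .
\]
Complete $\bw_{\iv{j}{m}}$ on the right to a reduced word of $w_0$. By proposition
\ref{closure}\,(2), both diagrams are admissible for this word. They are distinct,
and their products $w^\Lambda s_m$ and $s_jw^\Lambda$ are equal. This contradicts
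proposition \ref{longest}. So, for every reduced word, admissible diagrams are
positive.

Conversely, let $\Delta$ be positive for $\bw$, and complete $\bw$ on the right to
a reduced word $\bw_0$ of $w_0$. Then $\Delta$ is positive for $\bw_0$, since the
additional conditions read $l(s_j)>0$. By proposition \ref{longest}, some
admissible diagram $\Delta'$ for $\bw_0$ has the same product as $\Delta$. By the
first part $\Delta'$ is positive, so $\Delta'=\Delta$ by lemma \ref{weyl}\,(2).
Thus $\Delta$ is admissible for $\bw_0$, and hence for $\bw$ by proposition
\ref{closure}\,(1).
\end{proof}

We recover the parametrization of the invariant primes by a Bruhat interval.

\begin{cor}\leavevmode
\begin{enumerate}
\item The map $\Delta\mapsto w^\Delta$ is a bijection from the admissible diagrams
onto $\{u\in W\mid u\le w\}$, and the letters selected by an admissible diagram
$\Delta$ form a reduced expression of $w^\Delta$.
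\item The map $\pi$ is a bijection from $\HSpec(U^+[w])$ onto
$\{u\in W\mid u\le w\}$, and it does not depend on the reduced word of $w$.
\end{enumerate}
\end{cor}

\begin{proof}
Every $w^\Delta$ is at most $w$ in the Bruhat order, and every $u\le w$ is the
product of exactly one positive diagram \cite[lemma 3.5]{MR}. The positivity
conditions with $j\in\Delta$ give $l(w^\Delta)=|\Delta|$. So 1 follows from theorem
\ref{main}, and 2 follows from 1, (C5) and proposition \ref{intrinsic}.
\end{proof}

M\'eriaux and Cauchon asked whether this bijection is an isomorphism of ordered
sets. That question was answered affirmatively in \cite[theorem 1.2]{GY}, and we
do not reprove it here.

\end{document}
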